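\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\dd}{\dim_{\triangle}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{On finite-to-one maps over arbitrary bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{finite-to-one maps, dimension, light maps, general position}
\subjclass{Primary: 54F45; Secondary: 55M10, 54C65.}

\begin{abstract}
Let $f\colon X\to Y$ be a $\sigma$-perfect map of metrizable spaces with $\dim f\leq k\leq n$ and $\dim X\leq n$, the base $Y$ being arbitrary. For every $p\geq 1$ we find the best possible bound for the size of the fibers of $f\triangle g$, where $g\colon X\to\I^{k+p}$ is a generic map. If $k+p>n$, the bound is $\lfloor n/p\rfloor+1$, with the single exception $(k,n,p)=(1,2,2)$, where it is $3$. If $k+p\leq n$, then $f\triangle g$ may have an uncountable fiber for every $g$. This determines exactly when the restriction on $\dim Y$ can be removed from the theorem of Tuncali and Valov on finite-to-one maps.
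\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the following theorem of Tuncali and Valov \cite{tv1}, which settled two conjectures of Bogatyi, Fedorchuk and van Mill \cite{bfm}.

Suppose that $f\colon X\to Y$ is a $\sigma$-perfect map of metrizable spaces, $\dim f\leq k$, $\dim Y\leq m$ and $p\geq 1$. Then, for almost all $g\colon X\to\I^{k+p}$, the map $f\triangle g\colon X\to Y\times\I^{k+p}$ is $\max\{k+m-p+2,1\}$-to-one.

The same authors later lowered this number to $\lfloor (k+m)/p\rfloor+1$, see \cite[Corollary 1.2]{tv2}. When $X$ is compact and $Y$ is a point, this is the classical bound of Hurewicz \cite{h}. Both estimates grow with $\dim Y$ and give nothing for an infinite-dimensional base, however small the dimension of $X$ is. The next theorem has no hypothesis on the dimension of $Y$. Put
\[
\mu(k,n,p)=\begin{cases}3,&\text{if }(k,n,p)=(1,2,2),\\ \lfloor n/p\rfloor+1,&\text{otherwise.}\end{cases}
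\]

\begin{thm}\label{main}
Let $0\leq k\leq n<k+p$ be integers, and let $f\colon X\to Y$ be a $\sigma$-perfect map of metrizable spaces with $\dim f\leq k$ and $\dim X\leq n$. Then the maps $g$ for which $f\triangle g$ is $\mu(k,n,p)$-to-one form a dense $G_\delta$-subset of $C(X,\I^{k+p})$ in the source limitation topology.
\end{thm}

Neither the range $n<k+p$ nor the bound, including its exceptional value, can be improved.

\begin{thm}\label{sharp}
{\rm (i)} For every $d\geq 1$ there is a $0$-dimensional map $f\colon X\to Y$ of compacta with $\dim X\leq d$ such that, for every $g\colon X\to\I^d$, some fiber of $f\triangle g$ contains a Cantor set.

{\rm (ii)} For all $0\leq k\leq n<k+p$ there are a map $f\colon X\to Y$ of compacta with $\dim f\leq k$ and $\dim X\leq n$, and a non-empty open set of maps $g\colon X\to\I^{k+p}$ for which some fiber of $f\triangle g$ has at least $\mu(k,n,p)$ points.
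\end{thm}

Part (i), with $d=k+p$, shows that for $k+p\leq n$ not even a countable bound exists unless something is assumed about $Y$. For instance, a $0$-dimensional map of an $n$-dimensional compactum can always be completed to an embedding by $n+1$ real functions, whereas $n$ functions may fail to make its fibers countable.

Theorem \ref{main} also sharpens the estimate of \cite{tv2} for finite-dimensional bases, in the range $\dim X<k+p$. Indeed, if $\dim Y\leq m$, then $\dim X\leq k+m$, and for such bases the bound $\lfloor n/p\rfloor+1$ holds without exception (see the remark after Proposition \ref{delta}). For example, if $(k,n,p)=(2,3,2)$, we obtain $2$-to-one maps, while \cite{tv2} gives the bound $\lfloor m/2\rfloor+2$ and the Hurewicz theorem, applied to $g$ alone on a compact $X$, gives $4$.

Our proof uses the selection theorem of Gutev and Valov \cite{gv}, applied over $X$ and not over $Y$, and the Baire category scheme of \cite{tv2}. It also uses the $\triangle$-dimension $\dd f$ of Banakh and Valov \cite{bv}. This is the least $k$ for which there is $h\colon X\to\I^k$ with $\dim (f\triangle h)\leq 0$. For perfect maps, $\dd f=\dim f$ if $Y$ is finite-dimensional (Pasynkov \cite{p1}, \cite{p2}) or, more generally, a $C$-space \cite{tv0}. Levin \cite{l} proved that $\dd f\leq\dim f+1$ for all maps of compacta. Other borrowed ideas are credited where they occur.

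As usual, $\dim f$ is the supremum of the dimensions of the fibers of $f$. A perfect map is a closed map with compact fibers, not necessarily surjective. As in \cite{tv2}, $f$ is $\sigma$-perfect if $X$ is a countable union of closed sets $X_i$ such that all $f|X_i\colon X_i\to Y$ are perfect. For a metric space $M$, a neighborhood base at $g\in C(X,M)$ in the source limitation topology is formed by the sets of maps that are $\alpha$-close to $g$, where $\alpha\colon X\to(0,\infty)$ is continuous. For metrizable $X$ this topology is independent of the metric of $M$, and it has the Baire property when $M$ is complete (see \cite{tv1}). ``Almost all maps'' means all maps from a dense $G_\delta$-set. A closed set $T\subset\R^d$ is a $Z_n$-set if every map $\I^n\to\R^d$ can be uniformly approximated by maps missing $T$.

Section 2 treats the maps with $\dd f\leq k$. This assumption is removed in Section 3, and Theorem \ref{sharp} is proved in Section 4.

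Throughout, maps are continuous, compacta are metrizable and function spaces carry the source limitation topology. A map is $r$-to-one if its fibers have at most $r$ points. Standard facts of dimension theory can be found in \cite{e}.

\section{Proof of Theorem 1.1 - the case $\dd f\leq k$}

Let $d=k+p$. The set in Theorem \ref{main} is $G_\delta$ by \cite[Proposition 2.1]{tv1}, so only its density has to be proved. Since the maps into the open cube are dense in $C(X,\I^d)$, it suffices to show that almost all $g\in C(X,\R^d)$ have the required property. For closed $A\subset X$ the restriction $C(X,\R^d)\to C(A,\R^d)$ is continuous and open, so preimages of dense $G_\delta$-sets are dense $G_\delta$-sets. As the sets $X_i$ can be taken increasing, we may assume in this section and the next one that \emph{$f$ is perfect}.

We write $F_y=f^{-1}(y)$. Every positive continuous function on $X$ dominates one of the form $\epsilon\circ f$, with $\epsilon\colon Y\to(0,\infty)$ continuous. We also fix a map $\theta\colon X\to\I^\infty$ which is one-to-one on each $F_y$. It exists by \cite{p2}, see also \cite[Section 3]{tv2}.

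\begin{pro}\label{delta}
Let $\dd f\leq k$ and $\dim X\leq n<d=k+p$, where $p\geq1$. Let $r\geq 1$, and let $\Pi\subset\R^d$ be an affine subspace of codimension $c$ with $n<rp+c$. Then, for almost all $g\in C(X,\R^d)$, every fiber $(f\triangle g)^{-1}(y,z)$ with $z\in\Pi$ has at most $r$ points.
\end{pro}

For $\Pi=\R^d$ this gives the bound $\lfloor n/p\rfloor+1$. In particular, that bound holds in Theorem \ref{main} with no exception if $Y$ is finite-dimensional or a $C$-space. The proof rests on four lemmas. The first is an instance of \cite[Lemma 2.1]{tv2}.

\begin{lem}\label{open}
Fix closed sets $A_j\subset X$ and $\Pi\subset\R^l$, a map $\varphi\colon\I^2\to\R^l$ and $\delta>0$. For each of the following conditions, the set of $g\in C(X,\R^l)$ satisfying it at every $y\in Y$ is open:
\begin{itemize}
\item[(a)] $\Pi\cap\bigcap_{j=0}^r g(A_j\cap F_y)=\emptyset$;
\item[(b)] $\varphi$ is $\delta$-close to a map missing $g(F_y)$;
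\item[(c)] $g$ is constant on no continuum in $F_y$ meeting both $A_0$ and $A_1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $g$ belong to the set in question. Each $y$ has a neighborhood $V_y$ and a number $\delta_y>0$ such that $g'$ satisfies the condition at $y'\in V_y$ whenever $|g'-g|<\delta_y$ on $F_{y'}$. Otherwise there are $y_i\to y$ and maps $g_i$ violating it at $y_i$, with $|g_i-g|<1/i$ on $F_{y_i}$. The set $F_y\cup\bigcup_iF_{y_i}$ is compact. Passing to convergent subsequences of points in cases (a) and (b), and of continua in case (c), we see that $g$ violates the condition at $y$.

Take a locally finite partition of unity $\{\lambda_y\}$ subordinated to $\{V_y\}$ and put $\epsilon=\frac12\sum\delta_y\lambda_y$. Every $y'$ lies in some $V_y$ with $\epsilon(y')<\delta_y$. Hence all maps $(\epsilon\circ f)$-close to $g$ belong to our set.
\end{proof}

The second lemma is the selection theorem of \cite{gv}, applied to the closed balls of radius $\alpha(a)$ about the points $g(a)$.

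\begin{lem}\label{sel}
Let $A$ be a metrizable space with $\dim A\leq n$, and let $a\mapsto T_a\subset\R^d$ be a set-valued map with closed graph whose values are $Z_n$-sets. Then the maps $g$ with $g(a)\notin T_a$ for all $a\in A$ are dense in $C(A,\R^d)$.
\end{lem}

Call a set $T\subset\R^d$ \emph{$\eta$-parallel} to a linear subspace $L$ if $\dist(z-z',L)\leq\eta|z-z'|$ for all $z,z'\in T$.

\begin{lem}\label{zset}
If a compactum $T\subset\R^d$ is a finite union of sets $\frac12$-parallel to $L$, and $\dim L+n<d$, then $T$ is a $Z_n$-set.
\end{lem}

\begin{proof}
On each of these sets the orthogonal projection to $L$ has a Lipschitz inverse. So, for a Lipschitz map $\varphi\colon\I^n\to\R^d$, the set $T-\varphi(\I^n)$ is a finite union of Lipschitz images of subsets of $L\times\I^n$, and has measure zero. Hence arbitrarily small translates of $\varphi$ miss $T$.
\end{proof}

\begin{lem}\label{sheets}
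Let $\dd f\leq k$, let $L\subset\R^d$ be a $k$-dimensional linear subspace and $\eta>0$. Then the maps $g$ such that every $g(F_y)$ is a finite union of sets $\eta$-parallel to $L$ are dense in $C(X,\R^d)$.
\end{lem}

\begin{proof}
Fix $g_0\in C(X,\R^d)$, a continuous $\epsilon\colon Y\to(0,\infty)$ and $h\colon X\to\I^k$ such that the perfect map $\phi=f\triangle h$ is $0$-dimensional. Every point of $Y\times\I^k$ has an open neighborhood $U$ such that $g_0|\phi^{-1}(U)$ is $(\epsilon\circ f)$-close to a locally constant map with finitely many values. Take a locally finite cover $\{U_s\}$ by such sets, the corresponding maps $c_s$ (extended by $0$ outside $\phi^{-1}(U_s)$), and a partition of unity by locally Lipschitz functions $\lambda_s$ with supports in $U_s$. The map
\[
g_1(x)=\sum_s\lambda_s(f(x),h(x))\,c_s(x)
\]
is continuous and $(\epsilon\circ f)$-close to $g_0$.

On a neighborhood of a compactum $\{y\}\times\I^k$ only finitely many $\lambda_s$ are non-zero, and they are Lipschitz there. So the Lipschitz constants of the maps $t\mapsto\sum_s\lambda_s(y,t)z_s$, where $z_s\in c_s(X)$, are bounded by a continuous function $b(y)>0$. Each $F_y$ splits into finitely many sets on which all the relevant $c_s$ are constant. On each of them
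\[
|g_1(x)-g_1(x')|\leq b(y)|h(x)-h(x')|.
\]

Identify $L$ isometrically with $\R^k$ and define $w\colon\R^k\to L$ by $w(t)=(\dist(t_i,\Z))_{i\leq k}$. Put $\nu=(1+1/\eta)b/\epsilon$ and
\[
g(x)=g_1(x)+\epsilon(y)\,w\big(\nu(y)h(x)\big),\qquad y=f(x).
\]
Then $|g-g_0|\leq(1+\sqrt k)\,\epsilon\circ f$. Subdivide the above pieces of $F_y$ so that on each new piece $\nu(y)h$ stays in one cube of the lattice $\frac12\Z^k$. The map $w$ is an isometry on such a cube. So, for $x,x'$ in one piece and $\tau=b(y)|h(x)-h(x')|$, the vector $g(x)-g(x')$ is the sum of a vector of $L$ of length $(1+1/\eta)\tau$ and a vector of length at most $\tau$. Its length is at least $\tau/\eta$ and its distance from $L$ is at most $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{delta}]
Consider the $\theta$-preimages of the closures of the elements of a countable base of $\I^\infty$. Any $r+1$ distinct points of one fiber of $f$ lie in pairwise disjoint sets $A_0,\dots,A_r$ of this countable family. By Lemma \ref{open}, it suffices to show that for fixed disjoint closed sets $A_0,\dots,A_r$ the maps satisfying (a) at every $y$ are dense. These maps may be constructed on each $A_j$ separately, because restriction to $\bigcup A_j$ is an open map.

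Let $L_0$ be the linear subspace parallel to $\Pi$. Choose $k$-dimensional subspaces $L_1,\dots,L_r$ in general position, so that $L=\bigcap_{j=0}^rL_j$ has dimension $\max\{0,d-c-rp\}$. The inequalities $n<d$ and $n<rp+c$ give $\dim L+n<d$. By compactness, there is $\eta>0$ such that a unit vector within $\eta$ of every $L_j$ is within $\frac12$ of $L$.

For $j=1,\dots,r$ approximate the given map on $A_j$ by a map $g_j$ as in Lemma \ref{sheets}, applied to $f|A_j$, $L_j$ and $\eta$. Then each compactum
\[
M_y=\Pi\cap\bigcap_{j=1}^r g_j(A_j\cap F_y)
\]
is a finite union of sets $\frac12$-parallel to $L$. It is a $Z_n$-set by Lemma \ref{zset}. Since $f$ is perfect, the set-valued map $a\mapsto M_{f(a)}$ on $A_0$ has closed graph. By Lemma \ref{sel}, the given map can be approximated on $A_0$ by a map $g_0$ with $g_0(a)\notin M_{f(a)}$ for all $a$. This is condition (a).
\end{proof}

\section{Proof of Theorem 1.1 - the general case}

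Two further propositions are needed.

\begin{pro}\label{light}
Let $\dim f\leq k\leq n$ and $\dim X\leq n$. If $k\neq1$ or $n=1$, then $\dd f\leq k$.
\end{pro}

\begin{pro}\label{curves}
Let $\dim f\leq 1$ and $\dim X\leq n$, where $n\geq2$. Then, for almost all $g\in C(X,\R^{n+2})$, every $g(F_y)$ is a $Z_n$-set.
\end{pro}

We first deduce Theorem \ref{main} from them. If $k\neq1$ or $n=1$, it follows from Propositions \ref{light} and \ref{delta}. Let $k=1$ and $n\geq2$, so that $p\geq n$. By Proposition \ref{light}, $\dd f\leq2$. Hence Proposition \ref{delta}, with $(2,p-1)$ in place of $(k,p)$, gives the bound $\lfloor n/(p-1)\rfloor+1$. This equals $\mu(1,n,p)$ unless $p=n+1$. If $p=n+1$, repeat the proof of Proposition \ref{delta} with $r=1$ and $\Pi=\R^{n+2}$, choosing $g_1$ by Proposition \ref{curves}. The sets $M_y$ are again $Z_n$-sets, so almost all $f\triangle g$ are one-to-one.

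Both propositions come from a lemma which makes a hole in the image of every fiber, the hole being allowed to depend on the fiber. By a segment we mean a non-degenerate compact interval. A \emph{system of holes} consists of a contractible open set $\Omega\subset\R^l$, a segment $J_0$, and closed subsets $H(J)$ of $\Omega$, defined for all segments $J\subset J_0$ and increasing with $J$. A family of such segments is \emph{sparse} if its members have pairwise disjoint neighborhoods. For a finite sparse family $S$ put $W_S=\Omega\setminus\bigcup_{J\in S}H(J)$. Given $1\leq k\leq n$, consider two conditions.
\begin{itemize}
\item[(H1)] $\Omega\setminus H(J_0)$ is $(k-1)$-connected.
\item[(H2)] Let $k\leq j<n$ and let $\Lambda$ be sparse. Then the spaces $W_S$, for finite $S\subset\Lambda$, are connected and $j$-simple. Moreover, there are abelian groups $G_R$ and isomorphisms $\pi_j(W_S)\cong\bigoplus_{R\subset S}G_R$ under which the inclusions $W_S\subset W_{S'}$, $S'\subset S$, induce the coordinate projections.
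\end{itemize}

\begin{lem}\label{holes}
Let $\dim f\leq k$ and $\dim X\leq n$, and let a system of holes satisfy {\rm (H1)} and {\rm (H2)}. Suppose that $u\colon X\to\Omega$ sends a closed set $A$ into a compact subset of $\Omega\setminus H(J_0)$. Then there is $u'\colon X\to\Omega$ such that $u'|A=u|A$ and every $u'(F_y)$ misses some $H(J)$.
\end{lem}

\begin{proof}
Choose $\rho>0$ such that the $3\rho$-neighborhood of $u(A)$ lies in $\Omega\setminus H(J_0)$. A \emph{$j$-configuration} consists of the following data.
\begin{enumerate}
\item A locally finite closed cover $\{V_J:J\in\Lambda\}$ of $Y$, indexed by a sparse family $\Lambda$.
\item A locally finite open cover $\omega$ of $X$ with nerve $K$ of dimension at most $n$, each element of which meets only finitely many sets $f^{-1}(V_J)$. For finite $R\subset\Lambda$, let $K_R$ be the full subcomplex spanned by the elements meeting $f^{-1}(V_J)$ for every $J\in R$. Let $K_*$ be the full subcomplex spanned by the elements meeting $A$. For a simplex $\sigma$, let $S(\sigma)$ be the largest $R$ with $\sigma\subset K_R$.
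\item A map $\gamma\colon K^{(j)}\cup K_*\to\Omega$ sending each simplex $\sigma$ of its domain into $W_{S(\sigma)}$. It is linear on the simplices of $K_*$, and $|\gamma(U)-u(x)|<\rho$ whenever $U$ is a vertex of $K_*$ and $x\in U$.
\end{enumerate}
The last two requirements put $\gamma(K_*)$ in the $3\rho$-neighborhood of $u(A)$, hence outside $H(J_0)$.

A $k$-configuration exists. Take $\Lambda=\{J_0\}$ and a cover $\omega$ whose elements have $u$-images of diameter less than $\rho$. Define $\gamma$ on $K_*$ linearly with $\gamma(U)\in u(U)$, and extend it by (H1).

Suppose a $j$-configuration is given, where $k\leq j<n$. We construct a $(j+1)$-configuration in two steps. For finite non-empty $R\subset\Lambda$ let
\[
c_R\in Z^{j+1}\big(K_R,K_R\cap K_*;\pi_j(W_R)\big)
\]
be the obstruction cocycle of $\gamma$ on $K_R$, where $\gamma$ is regarded as a map into $W_R$.

\emph{Step 1. The configuration can be replaced by one in which all $c_R$ are coboundaries.} Each $F_y$ has a finite cover by open subsets of $X$ which refines $\omega$ and has nerve of dimension at most $k$. It also covers the preimage of a neighborhood $O_y$ of $y$. Take a locally finite, $\sigma$-discrete open refinement of $\{O_y\}$ and a closed shrinking of it. Let $Z_i$ be the union of the shrunken members of the $i$-th discrete family. Then $\{Z_i\}$ is a countable, locally finite closed cover of $Y$. Each $f^{-1}(Z_i)$ is covered by a family $\omega_i$ of open subsets of $X$ which refines $\omega$ and has nerve of dimension at most $k$.

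In the interior of each $J\in\Lambda$ choose a sparse sequence of segments $J^i$. Put $\Lambda'=\{J^i\}$ and $V_{J^i}=V_J\cap Z_i$. By local finiteness there is a refinement $\omega'$ of $\omega$, satisfying (2) for this new cover of $Y$, such that each element meeting $f^{-1}(Z_i)$ lies in an element of $\omega_i$. Let $\pi\colon K'\to K$ be a refinement projection of the nerves. Since $H(J^i)\subset H(J)$, the map $\gamma'=\gamma\circ\pi$ completes a $j$-configuration.

Let $R'\subset\Lambda'$ be finite and non-empty, and let $R$ consist of the members of $\Lambda$ containing a member of $R'$. The new cocycle $c'_{R'}$ is the image of $c_R$ under the pull-back by $\pi\colon K'_{R'}\to K_R$ and the coefficient homomorphism $\pi_j(W_R)\to\pi_j(W_{R'})$. Fix $J^i\in R'$. Let $N$ be the nerve of the family of those elements of $\omega_i$ which meet $f^{-1}(V_I)$ for all $I\in R$. Refinement projections give simplicial maps $K'_{R'}\to N\to K_R$. They respect the full subcomplexes spanned by the elements meeting $A$, and their composition is contiguous to $\pi$ as a map of pairs. As $\dim N\leq k<j+1$, the class of $c'_{R'}$ is zero.

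\emph{Step 2.} Assume now that all $c_R$ are coboundaries. Write the $G_R$-component of $c_R$ as $\delta b_R$, where $b_R\in C^j(K_R,K_R\cap K_*;G_R)$. Note that $G_\emptyset=0$. For each $j$-simplex $\tau\not\subset K_*$, change $\gamma|\tau$, relative to $\partial\tau$ and inside $W_{S(\tau)}$, by the element
\[
-(b_R(\tau))_{R\subset S(\tau)}\in\pi_j(W_{S(\tau)}).
\]
Let $\sigma\not\subset K_*$ be a $(j+1)$-simplex. By (H2), the new map on $\partial\sigma$ represents an element of $\pi_j(W_{S(\sigma)})$ whose $G_R$-component is that of $c_R(\sigma)$ minus $\delta b_R(\sigma)$. This is zero for every $R\subset S(\sigma)$. So the map extends over $\sigma$ inside $W_{S(\sigma)}$, and we have a $(j+1)$-configuration.

Finally, take an $n$-configuration and a canonical map $\kappa\colon X\to K$. If $y\in V_J$, then $\kappa(F_y)\subset K_{\{J\}}$, so $\gamma\kappa(F_y)$ misses $H(J)$. On an open neighborhood $O$ of $A$ we have $|\gamma\kappa-u|<\rho$ and $\dist(u,u(A))<\rho$. Choose $\lambda\colon X\to[0,1]$ equal to $1$ on $A$ and to $0$ outside $O$. The map $u'=\lambda u+(1-\lambda)\gamma\kappa$ is as required, since $u'(O)\subset\Omega\setminus H(J_0)$.
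\end{proof}

\begin{proof}[Proof of Proposition \ref{light}]
The case $k=0$ is trivial, so let $k\geq1$. Let $\Omega\subset\R^k\times\R$ be an open box and $H(J)=E\times J$, where $E$ is a closed $k$-cube with $E\times J_0\subset\Omega$. Condition (H1) is clear, and (H2) is vacuous if $k=n=1$.

Let $k\geq2$. Surround the boxes $H(J)$, $J\in\Lambda$, by disjoint larger boxes, and join the boundaries of the latter to a base point by paths outside $E\times\R$. This gives homotopy equivalences $\bigvee_S S^k\to W_S$, under which the inclusions correspond to collapsing some of the spheres. The maps collapsing one sphere induce commuting idempotents on $\pi_j(\bigvee_SS^k)$. Hence (H2) holds, with $G_R$ the subgroup of $\pi_j(\bigvee_RS^k)$ annihilated by all of these idempotents.

Fix a coordinate $v$ of $\theta$ and rationals $a<b$, and put $A_0=\{v\leq a\}$, $A_1=\{v\geq b\}$. It suffices to show that the maps $h\in C(X,\R^k)$ satisfying condition (c) of Lemma \ref{open} at every $y$ are dense. Indeed, then almost all $h$ are constant on no non-degenerate continuum in a fiber of $f$, which means that $\dim(f\triangle h)\leq 0$. Condition (c) is not affected by multiplying or dividing $h$ by a positive function $\epsilon\circ f$. So it is enough to find, for every $h$, a map $h'$ satisfying (c) with $|h'-h|\leq3\sqrt k$.

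For $m\in\Z^k$ choose an open interval $I_m\subset(a,b)$, depending only on the class of $m$ modulo $4\Z^k$, with disjoint closures for different classes. The boxes $\Omega_m=(m+(-1,2)^k)\times I_m$ form a discrete family. Put $E_m=m+[0,1]^k$. Choose a segment $J_m\subset I_m$ and a closed box $Q_m\subset\Omega_m$ containing $E_m\times J_m$ in its interior. Let $u=h\triangle v$. For each $m$ apply Lemma \ref{holes} to $u\colon u^{-1}(Q_m)\to\Omega_m$, with $A=u^{-1}(\partial Q_m)$ and the holes $E_m\times J$, $J\subset J_m$.

These modifications yield a map $u'=h'\triangle v'$ on $X$ with $|h'-h|\leq3\sqrt k$ and $v'=v$ on $A_0\cup A_1$. For all $y$ and $m$ there is $t\in(a,b)$ such that $u'(F_y)$ misses $E_m\times\{t\}$. On a continuum in $F_y$ joining $A_0$ to $A_1$ the function $v'$ takes every value in $(a,b)$. As the cubes $E_m$ cover $\R^k$, the map $h'$ is not constant on such a continuum.
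\end{proof}

\begin{proof}[Proof of Proposition \ref{curves} for $n=2$]
Here the holes will be discs which cross each other, so that their complement has abelian fundamental group. This idea goes back to Casson's finger moves; compare \cite{dr}.

Identify $(z,w)\in\mathbb C^2$ with the polynomial $\zeta^2+z\zeta+w$. Let $\Omega$ be the set of polynomials with both roots in the open unit disc $D$, so that $\Omega\subset\{|z|<2,\ |w|<1\}$. Let $J_0=[-\frac14,\frac14]$, and let $H(J)\subset\Omega$ consist of the polynomials with a root in $J$. Then $W_S$ is the symmetric square of $D\setminus\bigcup S$. The fundamental group of the symmetric square of a connected polyhedron is naturally isomorphic to the first homology group of the polyhedron. Hence $\pi_1(W_S)=\Z^S$, and (H1), (H2) hold for $k=1$, $n=2$.

By Lemma \ref{open}(b), applied to a dense sequence of maps $\varphi$ and to $\delta=1/i$, and by rescaling with functions $\epsilon\circ f$, it suffices to prove the following. There is a constant $M$ such that every $g\colon X\to\R^4$ is $M$-close to a map $g'$ with the property that, for each $y$, every map $\I^2\to\R^4$ is $M$-close to a map missing $g'(F_y)$.

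Let $\Gamma$ be the $2$-skeleton of the cubical grid with vertex set $20\Z^4$, and $\Gamma^*=\Gamma+(10,10,10,10)$. A map of an at most $2$-dimensional metrizable space into $\R^4$ can be pushed into $\Gamma$, or into $\Gamma^*$, by a move of size at most $40$. So we assume that $g(X)\subset\Gamma^*$. Near each point of $\Gamma\cap\Gamma^*$ use complex coordinates centered at this point in which $\Gamma=\{w=0\}$ and $\Gamma^*=\{z=0\}$. The corresponding polydiscs $\{|z|\leq3,\ |w|\leq 3\}$ are disjoint. In each of them apply Lemma \ref{holes} to $g$ on the preimage of $\{z=0,\ |w|\leq\frac12\}$, with $A$ the preimage of the boundary circle. Call the resulting map $g'$.

Fix $y$. In each polydisc there is $t\in J_0$ such that the image of the modified part of $F_y$ misses the line $w=-t^2-tz$. Replace the disc $\{|z|\leq3,\ w=0\}$ of $\Gamma$ by the graph
\[
w=-\chi(z)(t^2+tz),
\]
where $0\leq\chi\leq1$ is continuous, $\chi=1$ for $|z|\leq2$ and $\chi=0$ for $|z|=3$. On this graph $|w|<1$. It meets $\Omega$ only along the above line, and it meets $\Gamma^*$ only at $(0,-t^2)$, where $|w|<\frac12$. Thus $\Gamma$ has been moved off $g'(F_y)$ by a move of size less than $1$, and the assertion follows.
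\end{proof}

\begin{proof}[Proof of Proposition \ref{curves} for $n\geq3$]
Put $d=n+2\geq5$. By Proposition \ref{light}, $\dd f\leq2$. Lemmas \ref{sheets}, \ref{zset} and \ref{open}(b) show that, for almost all $g$, every $g(F_y)$ is a $Z_2$-set. Apply Proposition \ref{delta} with $(k,p)=(2,n)$, first for $(r,c)=(2,0)$ and then for $(r,c)=(1,1)$. It shows that, for almost all $g$, every $g|F_y$ is $2$-to-one and none of its double values has a rational coordinate. Fix $g$ with all these properties, and put $F=F_y$ and $T=g(F)$. From now on $g$ stands for $g|F$.

We claim that $\dim T\leq1$. The set $B$ of double values of $g$ is $\sigma$-compact and at most $0$-dimensional. So is $g^{-1}(B)$, because $g$ has finite fibers. As $\dim F\leq1$, there is a $\sigma$-compact set $E$ with $g^{-1}(B)\subset E\subset F$, $\dim E\leq0$ and $\dim(F\setminus E)\leq0$. For $z\in T$, the set $g^{-1}(z)$ has arbitrarily small open neighborhoods $U$ in $F$ with $\partial U\cap E=\emptyset$. Then $\dim\partial U\leq0$, and $g$ embeds $\partial U$. The boundary of the neighborhood $T\setminus g(F\setminus U)$ of $z$ lies in
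\[
g(\overline U)\cap g(F\setminus U)\subset g(\partial U)\cup B.
\]
The last set is at most $0$-dimensional by the countable sum theorem, which proves the claim.

The rest of the argument is standard. For an open ball $O\subset\R^d$, the set $O\setminus T$ is simply connected because $T$ is a $Z_2$-set. By Alexander duality, $\widetilde H_i(O\setminus T)\cong H_c^{d-i-1}(O\cap T)=0$ for $i\leq n-1$. So $O\setminus T$ is $(n-1)$-connected. A map of a finely triangulated $\I^n$ can therefore be approximated, skeleton by skeleton, by a map missing $T$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Proof of Theorem 1.2}

We may again replace the cubes by Euclidean spaces.

\begin{proof}[Proof of Theorem \ref{sharp}{\rm (i)}]
We use the tower of projective spaces and the Borsuk--Ulam type argument from Gromov's waist theorem, see \cite{g} and \cite{m}. A Borsuk--Ulam argument was applied to a map with Cantor fibers by Dranishnikov \cite{d}. The additional point here is that the domain can be made $d$-dimensional.

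Define $2^j$-sheeted coverings $X_j\to Y_j$ of closed manifolds as follows. Let $X_0=Y_0$ be a point. Let $Y_{j+1}$ consist of the pairs $(y,\ell)$, where $y\in Y_j$ and $\ell$ assigns a line $\ell(x)\in\R P^d$ to every $x\in X_j$ over $y$. Let $X_{j+1}$ consist of the quadruples $(y,\ell,x,v)$, where $x$ lies over $y$ and $v\in\R^{d+1}$ is a unit vector in $\ell(x)$. Thus $Y_{j+1}\to Y_j$ is a bundle with fiber $(\R P^d)^{2^j}$, and $\dim Y_j=d(2^j-1)$.

A point $y\in Y_j$ determines a binary tree, whose vertices of level $i\leq j$ are the points of $X_i$ over the image of $y$ in $Y_i$. A vertex $x$ of positive level carries a unit vector $v(x)$. It has a parent $x'$ and a sibling $\bar x$, and $v(\bar x)=-v(x)$. Let $\xi_j$ be the vector bundle over $Y_j$ whose fiber at $y$ consists of the $\R^d$-valued functions $s$ on the vertices of positive level with $s(\bar x)=-s(x)$. Its rank equals $\dim Y_j$.

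Consider the section of $\xi_j$ given by the first $d$ coordinates of $v(x)$. It has exactly one zero, at which all the lines are the last coordinate axis. This zero is transversal, since the components of the section are local coordinates there. So the mod $2$ Euler number of $\xi_j$ is $1$, and \emph{every continuous section of $\xi_j$ has a zero}.

Let $\widehat X\to\widehat Y$ be the inverse limit of the coverings. Its fiber over $y$ is the Cantor set of branches of an infinite binary tree. By the Stone--Weierstrass theorem, there are maps $u_i\colon X_{2i}\to\R^{d+1}$, $i\geq0$, whose lifts to $\widehat X$ are dense in $C(\widehat X,\R^{d+1})$. Let $Y\subset\widehat Y$ be the closed set of all $y$ such that
\begin{equation}\label{perp}
\langle v(x),u_i(x')\rangle=0\quad\text{for all $i$ and all vertices $x$ of level $2i+1$.}
\end{equation}
Let $X\subset\widehat X$ be its preimage and $f\colon X\to Y$ the projection. On $X$, each $u_i$ is orthogonal to a continuous field of unit vectors. Adding small multiples of this field, we approximate $u_i$ by maps without zeros. So the maps missing $0$ are dense in $C(X,\R^{d+1})$, and therefore $\dim X\leq d$.

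Let $g\colon X\to\R^d$ be any map, and extend it over $\widehat X$. Choose maps $g_j\colon X_j\to\R^d$ whose lifts converge uniformly to $g$. For $y\in\widehat Y$ and a vertex $x$ of its tree, let $M(y,x)\in\R^d$ be the coordinatewise maximum of $g$ over the branches through $x$. For $x$ of level at most $j$ define $M_j(y,x)$ in the same way from $g_j$. The functions $M_j$ are continuous, depend only on $x$ and the image of $y$ in $Y_j$, and converge uniformly to $M$.

Define a section of $\xi_j$ by $s(x)=M_j(y,x)-M_j(y,\bar x)$, except that at each odd level $2i+1$ the last coordinate is replaced by $\langle v(x),u_i(x')\rangle$. Lift a zero of this section to a point $y_j\in\widehat Y$, and let $y$ be a cluster point of $\{y_j\}$. Then $y$ satisfies \eqref{perp}, so $y\in Y$. Moreover, $M(y,x)$ and $M(y,\bar x)$ have the same first $d-1$ coordinates at every positive level, and they are equal at every even positive level.

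The value of $M$ at a vertex is the maximum of its values at the two children. Hence the first $d-1$ coordinates of $M(y,\cdot)$ are constant on the tree, and by continuity those of $g$ are constant on $f^{-1}(y)$. Now consider the subtree of vertices at which the last coordinate of $M(y,\cdot)$ has the same value as at the root. Each of its vertices has a child in the subtree, and each of its vertices of odd level has two. Its branches form a Cantor set in $f^{-1}(y)$ on which $g$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm (ii)} for $(k,n,p)\neq(1,2,2)$]
This is the usual linear example. Put $q=\lfloor n/p\rfloor+1$ and $d=k+p$. Let $Y=[-1,1]^{n-k}$, let $X=Y\times[-1,1]^k\times\{1,\dots,q\}$, and let $f$ be the projection. For linear embeddings $\iota_j\colon\R^k\to\R^d$ in general position, the cokernel of $(t_1,\dots,t_q,z)\mapsto(\iota_j(t_j)-z)_{j\leq q}$ has dimension $\max\{0,qp-d\}\leq n-k$. So there are linear maps $\ell_j\colon\R^{n-k}\to\R^d$ such that, with $g_0(y,t,j)=\ell_j(y)+\iota_j(t)$, the linear map
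\[
(y,t_1,\dots,t_q,z)\mapsto\big(g_0(y,t_j,j)-z\big)_{j\leq q}\in\R^{qd}
\]
is surjective. By the Brouwer theorem, the corresponding map for any $g$ sufficiently close to $g_0$ has a zero. Such a zero gives a fiber of $f\triangle g$ with at least $q$ points.
\end{proof}

The remaining case is covered by the next proposition.

\begin{pro}\label{exception}
There are a compactum $X$ with $\dim X\leq2$, a map $f\colon X\to\I^\infty$ with $\dim f\leq1$, and a non-empty open set of maps $g\colon X\to\R^3$ for which some fiber of $f\triangle g$ has at least three points.
\end{pro}

The obstruction comes from a known pro-$2$ analogue of Stallings' theorem on homology and central series. Below, $\Z_2$ is the group of $2$-adic integers.

\begin{lem}\label{free}
Let $P$ be a compact connected polyhedron with $H^2(P;\mathbb F_2)=0$, and let $G$ be the pro-$2$ completion of $\pi_1(P)$. Then every non-trivial closed abelian subgroup of $G$ is isomorphic to $\Z_2$. In particular, $G$ is torsion-free.
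\end{lem}

\begin{proof}
The group $H^2(\pi_1(P);\mathbb F_2)$ embeds in $H^2(P;\mathbb F_2)=0$. So a profinite central extension of $G$ by $\mathbb F_2$ splits over $\pi_1(P)$. It then splits over $G$, because it is a pro-$2$ group. Hence $H^2(G;\mathbb F_2)=0$. By \cite[I.4.1--4.2]{s}, $G$ and all its closed subgroups are free pro-$2$ groups, and a non-trivial abelian free pro-$2$ group is $\Z_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exception}]
\emph{The construction.} Let $Y=\I^\infty$. We build an inverse sequence of finite $2$-dimensional simplicial complexes $K_j$, in the manner of Pontryagin's surfaces, together with subcomplexes $K_j(y)$, $y\in Y$. For each simplex $\sigma$ the set $\{y:\sigma\subset K_j(y)\}$ will be closed. Equivalently, $K_j(y')\subset K_j(y)$ for $y'$ near $y$. Let $K_0=K_0(y)$ be the disjoint sum of the three squares $D^e=\{z\in[-2,2]^3:z_e=0\}$, $e=1,2,3$.

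Suppose $K_j$ is given. Assign to each triangle $\sigma$ of $K_j$ its own coordinate $t_\sigma$ of $Y$, not used before. Replace $\sigma$ by the mapping cylinder of the diagonal map $\partial\sigma=S^1\to S^1\times S^1$, with two discs attached along the coordinate circles $a_\sigma$ and $b_\sigma$ of the torus. This gives a complex $K'_j$. Collapsing each torus with its two discs to the center of $\sigma$ gives a map $K'_j\to K_j$. Let $K'_j(y)$ consist of the $1$-skeleton of $K_j(y)$ and, for each triangle $\sigma\subset K_j(y)$, of
\begin{itemize}
\item the mapping cylinder,
\item the disc bounded by $b_\sigma$, if $t_\sigma(y)\leq\frac13$,
\item the disc bounded by $a_\sigma$, if $t_\sigma(y)\geq\frac23$.
\end{itemize}
At most one of the two discs is present. So the part of $K'_j(y)$ over $\sigma$ retracts onto $\partial\sigma$, by means of a coordinate projection of the torus.

Next take a finite closed cover of $Y$ of mesh less than $1/(j+1)$. Let $\Delta$ be the simplex spanned by its members, and $\Delta(y)$ the face spanned by those containing $y$. Let $K_{j+1}$ and $K_{j+1}(y)$ be the $2$-skeleta of the cell complexes $K'_j\times\Delta$ and $K'_j(y)\times\Delta(y)$. The bonding map is $K_{j+1}\to K'_j\to K_j$. Triangulate $K_{j+1}$ so finely that its simplices and their images in the earlier complexes have diameter less than $1/(j+1)$.

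Each $K_j(y)$ has three components $K^e_j(y)$, one over each $D^e$, and so has each $K'_j(y)$. On every component the following holds.
\begin{enumerate}
\item $K_{j+1}(y)\to K'_j(y)$ induces an isomorphism of fundamental groups. The map $K'_j(y)\to K_j(y)$ induces an epimorphism, whose kernel is normally generated by the loops $a_\sigma,b_\sigma$ with $\sigma\subset K_j(y)$.
\item Over the $1$-skeleton of $K_j(y)$, the map $K_{j+1}(y)\to K_j(y)$ has a section with values in the $1$-skeleton.
\end{enumerate}

Let $X\subset Y\times\varprojlim K_j$ be the compactum of all $(y,(x_j))$ with $x_j\in K_j(y)$ for every $j$, and let $f$ be the projection to $Y$. If $K_{j+1}(y)$ meets $K_{j+1}(y')$, then $y$ and $y'$ are $1/(j+1)$-close. So $X$ embeds in $\varprojlim K_j$, and $\dim X\leq2$. The above retractions give maps of $f^{-1}(y)$ into the graphs $K_j(y)^{(1)}$ whose fibers become arbitrarily small as $j\to\infty$. Hence $\dim f\leq1$.

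\emph{Passing to a finite stage.} Let $g_0\colon X\to K_0\to\R^3$ be the natural map. We show that $f\triangle g$ has a fiber with three points whenever $|g-g_0|<\frac14$. Suppose this fails for some $g$. Extend $g$ over $Y\times\prod K_j$, keeping the inequality. The space $X$ is the intersection of a decreasing sequence of compacta, the $l$-th of which is defined by requiring that $x_l\in K_l(y)$ and that $x_0,\dots,x_{l-1}$ be the images of $x_l$. By compactness, for some $l$ this compactum contains no three points, one over each $D^e$, with the same $y$ and the same value of $g$.

Fix the coordinates $x_j$, $j>l$, arbitrarily. We get maps $g_y\colon K_l\to\R^3$ which depend continuously on $y$, are $\frac14$-close to the natural map, and satisfy $\bigcap_e g_y(K^e_l(y))=\emptyset$ for all $y$. Fix a cubical grid in $\R^3$, and let $P^e_y$ be the union of its closed cubes meeting $g_y(K^e_l(y))$. If the grid is fine enough, then $P^e_y$ lies in the $\frac12$-neighborhood of $D^e$ and
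\begin{equation}\label{empty}
P^1_y\cap P^2_y\cap P^3_y=\emptyset\quad\text{for all }y\in Y.
\end{equation}

Let $\widehat P^e_y$ be the union of $P^e_y$ and the bounded components of its complement. By Alexander duality, this polyhedron satisfies the hypothesis of Lemma \ref{free}. Let $G^e_y$ be the pro-$2$ completion of its fundamental group, and let
\[
\varphi^e_y\colon\pi_1(K^e_l(y))\to G^e_y
\]
be induced by $g_y$. For $y'$ near $y$ we have $\widehat P^e_{y'}\subset\widehat P^e_y$, and the restrictions of $g_{y'}$ and $g_y$ to $K^e_l(y')$ are linearly homotopic in $P^e_y$. So, with suitable base points, $\varphi^e_{y'}$ and $\varphi^e_y$ commute with the homomorphisms induced by the inclusions.

\emph{Claim. There is $y\in Y$ for which all three $\varphi^e_y$ are trivial.}

Let $j<l$ and let $\sigma$ be a triangle of $K_j$ lying over $D^e$. Denote by $O_\sigma$ the set of all $y$ such that $\sigma\subset K_j(y)$, the homomorphism $\varphi^e_y$ factors through the fundamental group of the corresponding component of $K'_j(y)$, and the resulting homomorphism does not kill both $a_\sigma$ and $b_\sigma$. By (1), such a factorization is unique, and it is compatible with the inclusions for $y'$ near $y$. Let $O^0_\sigma\subset O_\sigma$ be the set where $b_\sigma$ is killed, and $O^1_\sigma=O_\sigma\setminus O^0_\sigma$.

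Both sets are open in $O_\sigma$. Indeed, let $y,y'\in O_\sigma$ with $y'$ near $y$. The images of $a_\sigma$ and $b_\sigma$ in $G^e_{y'}$ commute, so by Lemma \ref{free} they generate a closed subgroup isomorphic to $\Z_2$. This subgroup is mapped non-trivially into the torsion-free group $G^e_y$. It is therefore mapped injectively, since non-zero closed subgroups of $\Z_2$ have finite index. So $b_\sigma$ is killed at $y'$ if and only if it is killed at $y$.

Because of the attached discs, $t_\sigma<\frac23$ on $O^0_\sigma$ and $t_\sigma>\frac13$ on $O^1_\sigma$. Hence each of the sets $O^0_\sigma\cup\{t_\sigma=0\}$ and $O^1_\sigma\cup\{t_\sigma=1\}$ misses the closure of the other, and they have disjoint open neighborhoods in $Y$. Thus some partition $L_\sigma$ between the faces $\{t_\sigma=0\}$ and $\{t_\sigma=1\}$ misses $O_\sigma$. The finitely many coordinates $t_\sigma$ are distinct, so the partitions $L_\sigma$ have a common point $y$. This point lies in no $O_\sigma$. By (1) and downward induction on $j$, each $\varphi^e_y$ factors through $\pi_1(D^e)=1$. The Claim is proved.

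Take $y$ from the Claim. By (2), the loop $\partial D^e$ lifts to $K^e_l(y)$. Its image $\beta$ under $g_y$ is $\frac14$-close to $\partial D^e$, and it is zero in $H_1(\widehat P^e_y;\mathbb F_2)$ because $\varphi^e_y$ is trivial. Suppose that a polygonal arc in $[-1,1]^3\setminus P^e_y$ joins the faces $z_e=\pm1$. Prolong it by two rays parallel to the $e$-th axis. We obtain a circle in $S^3$ through $\infty$ which misses $P^e_y$, and hence $\widehat P^e_y$, and has linking number $\pm1$ with $\beta$. This is impossible.

Therefore $P^e_y\cap[-1,1]^3$ is a partition between the faces $z_e=\pm1$, for $e=1,2,3$. These three partitions have a common point, contrary to \eqref{empty}.
\end{proof}

By Proposition \ref{delta}, the map just constructed has $\dd f>1$. So the restriction on $k$ in Proposition \ref{light} is also necessary.

\end{document}
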